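# Cobordism of non-spherical knots, enlargements of Seifert forms, and hermitian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge 3$. Let $K_0$ and $K_1$ be closed $(n-2)$-connected $(2n-1)$-manifolds in $S^{2n+1}$ which bound $(n-1)$-connected Seifert surfaces. We do not suppose that they are spheres or that they are fibered. We prove that they are cobordant if and only if their Seifert forms are joined by two algebraic cobordisms, and that one algebraic cobordism does not always suffice. This answers two questions of Blanlœil and Saeki. The cobordism classes correspond bijectively to the stable congruence classes of hermitian matrices over a localization of $\mathbb Z[t,t^{-1}]$.

## 1. Introduction and main results

Let $K_0$ and $K_1$ be highly connected closed $(2n-1)$-manifolds embedded in $S^{2n+1}$. Which condition on their Seifert forms expresses that they are cobordant? Levine [L] found the condition for homotopy spheres. Blanlœil and Michel [BM] found it for simple fibered knots. Here we find it for all simple knots.

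We fix the terminology first. Manifolds are smooth, $n\ge3$, and $\varepsilon=(-1)^n$.

**Definition 1.1.** A *knot* is a closed oriented $(n-2)$-connected $(2n-1)$-dimensional submanifold $K$ of $S^{2n+1}$. Knots $K_0$ and $K_1$ are *cobordant* if $-K_0\times\{0\}\cup K_1\times\{1\}$ bounds a properly embedded oriented submanifold of $S^{2n+1}\times[0,1]$ diffeomorphic to $K_0\times[0,1]$.

A knot is *simple* if it bounds an $(n-1)$-connected Seifert surface $F$. Then $H_n(F)$ is free. The *Seifert form* of $F$ is $A(a,b)=\mathrm{lk}(a_+,b)$, where $a_+$ is the positive push-off of $a$.

A *form* is a bilinear form $A$ on a finitely generated free abelian group $G$. We identify it with an integer matrix, and put $S_A=A+\varepsilon A^T$. For a Seifert form, $S_A$ is the intersection form of $F$ up to sign. A subgroup is *pure* if it is a direct summand, and $M^\wedge$ is the smallest pure subgroup containing $M$. A *metabolizer* is a pure subgroup of half rank on which $A$ vanishes. A form which has one is *metabolic*.

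**Definition 1.2** ([BM]). Let $A_i$ be a form on $G_i$ $(i=0,1)$. Put $G=G_0\oplus G_1$ and $A=A_0\oplus-A_1$. Let $s:G\to G^*$ and $s_i:G_i\to G_i^*$ be the adjoints of $S_A$ and $S_{A_i}$. The forms $A_0$ and $A_1$ are *algebraically cobordant* if $A$ has a metabolizer $M$ with the following properties.

1. The image of $M$ in $G/\operatorname{Ker}s$ is pure.
2. $M\cap\operatorname{Ker}s$ is the graph of an isomorphism $\operatorname{Ker}s_0\to\operatorname{Ker}s_1$.
3. The image of $s(M)^\wedge$ in $\operatorname{Coker}s$ is the graph of an isomorphism between the torsion subgroups of $\operatorname{Coker}s_0$ and $\operatorname{Coker}s_1$.

Two forms are *weakly algebraically cobordant* if a finite chain of algebraic cobordisms joins them.

Simple knots with algebraically cobordant Seifert forms are cobordant, and the converse holds for simple fibered knots and their fibers [BM]. The open problems in the survey [BS1] include the following two. Is algebraic cobordism an equivalence relation on all forms? Does weak algebraic cobordism of Seifert forms characterize cobordism of simple knots?

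Our answers use one move on forms and one ring.

**Definition 1.3.** A form $A'$ on $G'$ is an *enlargement* of $A$ if there is a subgroup $U\subset G'$ with the following properties. Here $L$ is the orthogonal complement of $U$ for $S_{A'}$.

1. The map $G'\to U^*$ given by $S_{A'}$ is onto.
2. $U\subset L$ and $A'(U,L)=A'(L,U)=0$.
3. The form induced by $A'$ on $L/U$ is isomorphic to $A$.

**Definition 1.4.** Let $R$ be the ring of fractions $h/f$ with $h,f\in\mathbb Z[t,t^{-1}]$ and $f(1)=\pm1$. Put $\bar t=t^{-1}$, and write $\mu^*$ for the conjugate transpose of a matrix $\mu$. A square matrix $\mu$ over $R$ is *hermitian* if $\mu=\varepsilon t\mu^*$. It may be singular. For a form $A$, the matrices
$$\lambda_A=tA+\varepsilon A^T,\qquad \eta=\begin{pmatrix}0&t\\ \varepsilon&0\end{pmatrix}$$
are hermitian. Hermitian matrices $\mu_0,\mu_1$ are *stably congruent* if
$$P^*(\mu_0\oplus\eta^{\oplus k})P=\mu_1\oplus\eta^{\oplus l}$$
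for some $k,l$ and some invertible matrix $P$ over $R$.

Our main result is:

**Theorem 1.5.** *Let $K_0$ and $K_1$ be simple knots. Let $A_i$ be the Seifert form of any $(n-1)$-connected Seifert surface for $K_i$. The following conditions are equivalent.*

1. *$K_0$ and $K_1$ are cobordant.*
2. *$A_0$ and $A_1$ have a common enlargement.*
3. *Some form is algebraically cobordant to both $A_0$ and $A_1$.*
4. *$A_0$ and $A_1$ are weakly algebraically cobordant.*
5. *$\lambda_{A_0}$ and $\lambda_{A_1}$ are stably congruent.*

**Theorem 1.6.** *The assignment $K\mapsto\lambda_A$ is a bijection from the cobordism classes of simple knots in $S^{2n+1}$ to the stable congruence classes of hermitian matrices over $R$.*

Thus the classification depends only on the parity of $n$.

Suppose that the Alexander polynomial $\det\lambda_A$ is not zero. Put $M=R^m$ and $M^\#=\lambda_A^{-1}R^m\subset\mathbb Q(t)^m$, where $m$ is the rank of $A$. The *local linking form* of $A$ is the pairing $a^*\lambda_Ab\in\mathbb Q(t)/R$ on $M^\#/M$.

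**Theorem 1.7.** *In Theorem 1.5, suppose that both Alexander polynomials are nonzero. Then $K_0$ and $K_1$ are cobordant if and only if*

1. *$A_0\oplus-A_1$ is metabolic, and*
2. *the local linking forms of $A_0$ and $A_1$ are isometric.*

*Condition (2) alone holds if and only if $K_1$ is cobordant to the connected sum of $K_0$ and a simple knot which is a homotopy sphere.*

For homotopy spheres the local linking form is zero, and Theorem 1.7 is Levine's criterion. The next theorem shows that condition (3) of Theorem 1.5 cannot be shortened.

**Theorem 1.8.** *For $j\ge0$ put $B_j=2\begin{pmatrix}0&j+1\\-\varepsilon j&0\end{pmatrix}$. The simple knots with these Seifert forms are all cobordant. If $i\neq j$, then $B_i$ and $B_j$ are not algebraically cobordant. In particular, algebraic cobordism is not transitive.*

**Note.**

(1) Cobordism of non-spherical knots was studied by Vogt [V]. The sufficient condition of [BM] was extended to exact links in [B] and [BS2]. For obstructions of Witt type for classical links, see [CCS].

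(2) Our enlargements are in substance the $H$-enlargements of Borodzik, Némethi and Ranicki. Theorem 6.2.6 of [BNR] states that the resulting equivalence class is a cobordism invariant, for arbitrary Seifert surfaces. Invariance under enlargements fails in that generality (Note 4.4), so we do not use that statement. In §4 we prove it for $(n-1)$-connected Seifert surfaces.

(3) Hermitian forms with the symmetry of Definition 1.4 go back to Matsumoto [M]. Inverting the polynomials with $f(1)=\pm1$ belongs to the homology surgery of Cappell and Shaneson [CS]. In §2 we use a version of Higman's linearization [H], and in §6 Wall's gluing of lattices [W2].

In §2 we compare enlargements with stable congruence. In §3 we treat the sufficient condition for cobordism, and in §4 the necessary condition. Theorems 1.5 and 1.6 are assembled in §5. Theorems 1.7 and 1.8 are proved in §6 and §7.

## 2. Enlargements of forms

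In this section we prove:

**Proposition 2.1.** *Forms $A_0$ and $A_1$ have a common enlargement if and only if $\lambda_{A_0}$ and $\lambda_{A_1}$ are stably congruent.*

**Proposition 2.2.** *Every hermitian matrix over $R$ is stably congruent to $\lambda_A$ for some form $A$.*

We write $\mu(a,b)=a^*\mu b$ and $x=1-t$. Then $\lambda_A=S_A-xA$. The ring $R$ consists of the fractions $h(x)/f(x)$ of integer polynomials with $f(0)=1$, so $R\subset\mathbb Z[[x]]$. A square matrix $P$ over $R$ is invertible if and only if its value $P_0$ at $t=1$ is invertible over $\mathbb Z$.

We need three lemmas.

**Lemma 2.3.**

1. *An enlargement of an enlargement of $A$ is an enlargement of $A$.*
2. *If $A_0$ and $A_1$ have a common enlargement, then $A_0\oplus-A_1$ is metabolic.*

*Proof.* (1) Let $U\subset L\subset G''$ define the first reduction, and let $U'\subset L'\subset L/U$ define the second. Let $\widetilde U$ be the preimage of $U'$ in $L$. Its orthogonal complement is the preimage of $L'$. Elements of $L$ give all functionals on $\widetilde U$ which vanish on $U$, and $G''\to U^*$ is onto. Hence $G''\to\widetilde U^*$ is onto. The other conditions are clear.

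(2) Let $U_i\subset L_i\subset G'$ define $A_i$. Put $r=\operatorname{rank}G'$ and $k_i=\operatorname{rank}U_i$, so that $A_i$ has rank $r-2k_i$. The group $L_0\cap L_1$ has rank at least $r-\operatorname{rank}(U_0+U_1)$. The kernel of
$$L_0\cap L_1\to L_0/U_0\oplus L_1/U_1$$
is $U_0\cap U_1$. So the image has rank at least $r-k_0-k_1$, which is half the rank of the target. The form $A_0\oplus-A_1$ vanishes on the image, and hence on a pure subgroup of half rank. ∎

**Lemma 2.4.**

1. *Every hermitian matrix equals $t\psi+\varepsilon\psi^*$ for some matrix $\psi$ over $R$.*
2. *Let $\mu$ be hermitian. Let $u_1,\dots,u_k$ be vectors with $\mu(u_i,u_j)=0$, and let $U$ be their span. Suppose that there are vectors $v_1,\dots,v_k$ such that the matrix $(\mu(u_i,v_j))$ is invertible. Then $\mu$ is isometric to the sum of $\eta^{\oplus k}$ and the form induced on $U^\perp/U$.*

*Proof.* (1) Put $\psi_{ij}=t^{-1}\mu_{ij}$ for $i<j$ and $\psi_{ij}=0$ for $i>j$. Write a diagonal entry of $\mu$ as $\sum a_lt^l/(f\bar f)$ with $f(1)=1$. Then $a_l=\varepsilon a_{1-l}$. Take $\sum_{l\ge1}a_lt^{l-1}/(f\bar f)$ as the diagonal entry of $\psi$.

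(2) Replace the $v_j$ by linear combinations so that $\mu(u_i,v_j)=t\delta_{ij}$. Then $\mu(v_j,u_i)=\varepsilon\delta_{ij}$. Write $(\mu(v_i,v_j))=t\psi+\varepsilon\psi^*$, and replace $v_j$ by $v_j-\sum_iu_i(\psi^*)_{ij}$. Now $\mu(v_i,v_j)=0$.

The $u_i$ and $v_j$ span a copy of $\eta^{\oplus k}$. It is nonsingular, so it is an orthogonal summand. Its complement maps isometrically onto $U^\perp/U$. ∎

**Lemma 2.5.**

1. *Every $m\times m$ matrix $P$ over $R$ can be written as*
$$P=P_0+x\gamma(I-x\alpha)^{-1}\beta,$$
*where $\alpha,\beta,\gamma$ are integer matrices of sizes $k\times k$, $k\times m$, $m\times k$ for some $k$.*
2. *Given $\alpha$ and $\beta$, write a vector of $R^m\oplus R^k\oplus R^k$ as $a=(g_a,v_a,z_a)$, and put*
$$e(a)=(I-x\alpha)v_a-x\beta g_a .$$
*There is a form $D$ on $\mathbb Z^{m+2k}$ such that*
$$\lambda_D(a,b)=z_a^*\,e(b)+\varepsilon t\,e(a)^*z_b.\tag{2.1}$$

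*Proof.* (1) Write $P-P_0=x(N_0+N_1x+\dots+N_{d-1}x^{d-1})/f$, where the $N_j$ are integer matrices and $f=1-f_1x-\dots-f_dx^d$. We allow $f_d=0$. Consider the equations
$$w_1=g+x(f_1w_1+\dots+f_dw_d),\qquad w_{j+1}=xw_j\quad(1\le j<d)$$
for $w=(w_1,\dots,w_d)\in(R^m)^d$. They have the shape $(I-x\alpha)w=\beta g$, and their solution is $w_j=x^{j-1}g/f$. Take $\gamma=(N_0,\dots,N_{d-1})$.

(2) Write $z_a^*e(b)=a^*(E_0-xE_1)b$ with integer matrices $E_0,E_1$. Since $t\bar x=-x$, the right side of (2.1) has the matrix
$$E_0+\varepsilon E_0^T-x(E_1+\varepsilon E_0^T-\varepsilon E_1^T).$$
Put $D=E_1+\varepsilon E_0^T-\varepsilon E_1^T$. Then $S_D=E_0+\varepsilon E_0^T$, so this matrix is $\lambda_D$. ∎

In the next two proofs, $Z$ denotes the subgroup $\{g=v=0\}$ of $\mathbb Z^{m+2k}$.

**Proof of Proposition 2.2.** Write $\mu=t\psi+\varepsilon\psi^*$ and $\psi=\psi_0+x\gamma(I-x\alpha)^{-1}\beta$. Define
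$$A(a,b)=g_a^T(\psi_0g_b+\gamma v_b)+D(a,b).$$
For $a\in Z$ we have $\lambda_A(a,b)=z_a^*e(b)$. Since $I-x\alpha$ is invertible, Lemma 2.4(2) applies to $Z\otimes R$.

Its orthogonal complement is $\{b: e(b)=0\}$. There $\psi_0g_b+\gamma v_b=\psi g_b$, and so $\lambda_A(a,b)=\mu(g_a,g_b)$. Hence $\lambda_A$ is congruent to $\mu\oplus\eta^{\oplus k}$. ∎

**Proof of Proposition 2.1.** Let $A'$ be an enlargement of $A$, defined by $U\subset L$. Take a basis $u_i$ of $U$ and vectors $v_j$ with $S_{A'}(u_i,v_j)=\delta_{ij}$. Then $(\lambda_{A'}(u_i,v_j))$ is invertible over $R$. The orthogonal complement of $U\otimes R$ contains $L\otimes R$. Both are complementary to the span of the $v_j$, so they are equal. By Lemma 2.4(2), $\lambda_{A'}$ is stably congruent to $\lambda_A$. This proves the "only if" part.

We turn to the "if" part. Adding $\begin{pmatrix}0&1\\0&0\end{pmatrix}$ to a form $A$ is an enlargement, and it adds $\eta$ to $\lambda_A$. By Lemma 2.3(1) we may therefore suppose that
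$$P^*\lambda_{A_0}P=\lambda_{A_1}.$$
After an integral change of basis for $A_1$, we may also suppose that $P_0=I$. Write $P=I+x\gamma(I-x\alpha)^{-1}\beta$. Put $Ja=g_a+\gamma v_a$, and define a form on $\mathbb Z^{m+2k}$ by
$$A'(a,b)=A_0(Ja,Jb)+D(a,b).$$
It is enough to prove two claims.

**Claim 1.** *$A'$ is an enlargement of $A_0$.*

*Proof.* Put $U=\{(-\gamma v,v,0)\}$. For $a\in U$ we have $S_{A'}(a,b)=\varepsilon v_a^Tz_b$. So the map to $U^*$ is onto, and $L=\{z=0\}$. By (2.1), $D$ vanishes on $L$. Hence $A'|_L$ is the pull-back of $A_0$ by the surjection $J:L\to\mathbb Z^m$, whose kernel is $U$. ∎

**Claim 2.** *$A'$ is an enlargement of $A_1$.*

*Proof.* Put $V=\{g=0\}$. The restriction $S_V$ of $S_{A'}$ to $V$ has the matrix
$$\begin{pmatrix}\gamma^TS_{A_0}\gamma&\varepsilon I\\ I&0\end{pmatrix},$$
which is unimodular. Let $G$ be the orthogonal complement of $V$ for $S_{A'}$. We identify $G$ with $\mathbb Z^m$ by the coordinate $g$. On $G\oplus V$ write
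$$A'=\begin{pmatrix}A_G&\Phi\\ \Psi&A_V\end{pmatrix},\qquad
\lambda_{A'}=\begin{pmatrix}\lambda_{A_G}&-x\Phi\\-x\Psi&\lambda_{A_V}\end{pmatrix},\qquad \Phi=-\varepsilon\Psi^T .$$

We compute $\lambda_{A'}$ on the $\lambda_{A'}$-orthogonal complement of $V\otimes R$ in two ways, using the coordinate $g$. By the block matrix it is $\lambda_{A_G}-x^2\Phi\lambda_{A_V}^{-1}\Psi$. On the other hand, a vector $b$ of this complement is orthogonal to $Z$. Thus $e(b)=0$ and $Jb=Pg_b$. By (2.1) the form is $P^*\lambda_{A_0}P$. Therefore
$$S_{A_G}-xA_G-x^2\Phi\lambda_{A_V}^{-1}\Psi=S_{A_1}-xA_1 .$$
Comparing coefficients in $\mathbb Z[[x]]$, we obtain
$$A_G=A_1,\qquad \Phi\lambda_{A_V}^{-1}\Psi=0.\tag{2.2}$$

Put $T=S_V^{-1}A_V$ and $\Upsilon=S_V^{-1}\Psi$. For $a,b\in V$ and $g\in G$ we have
$$A'(a,b)=S_V(a,Tb),\qquad S_V(Ta,b)=S_V(a,(1-T)b),$$
$$A'(a,g)=S_V(a,\Upsilon g),\qquad A'(g,a)=-S_V(\Upsilon g,a).\tag{2.3}$$
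Since $\lambda_{A_V}=S_V(I-xT)$, the second equation of (2.2) says that
$$S_V(\Upsilon g,T^j\Upsilon g')=0\qquad(g,g'\in G,\ j\ge0).$$
Hence the vectors $T^j\Upsilon g$ span a $T$-invariant isotropic subspace $Q$ of $V\otimes\mathbb Q$. Its orthogonal complement $Q^\perp$ in $V\otimes\mathbb Q$ is also $T$-invariant.

The form $A'$ vanishes on $Z$, and $Z$ has half the rank of $V$. So $Z_{\mathbb Q}=Z\otimes\mathbb Q$ equals its orthogonal complement in $V\otimes\mathbb Q$, and it is $T$-invariant. The subspace
$$Q'=Q+(Z_{\mathbb Q}\cap Q^\perp)$$
is therefore $T$-invariant, and $Q'^\perp=Q^\perp\cap(Z_{\mathbb Q}+Q)=Q'$.

Put $U=V\cap Q'$. It is pure and $S_V$ is unimodular, so $V\to U^*$ is onto. The orthogonal complement of $U$ in $G\oplus V$ is $L=G\oplus U$. We have $TU\subset U$ and $\Upsilon G\subset U$. By (2.3), $A'(U,L)=A'(L,U)=0$. The form on $L/U$ is $A_G=A_1$. ∎

This proves Proposition 2.1. ∎

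## 3. A sufficient condition for the cobordism of simple knots

In this section we prove:

**Proposition 3.1.**

1. *An enlargement of $A$ is algebraically cobordant to $A$.*
2. *Let $K_0,K_1,A_0,A_1$ be as in Theorem 1.5. If $A_0$ and $A_1$ are weakly algebraically cobordant, then $K_0$ and $K_1$ are cobordant.*

We quote two known results.

**Theorem 3.2** ([BM]; see also [BS2]). *Let $n\ge3$. If two knots have $(n-1)$-connected Seifert surfaces whose Seifert forms are algebraically cobordant, then they are cobordant.*

**Theorem 3.3** ([K, Théorème II.3]). *Let $n\ge3$. Every form is the Seifert form of an $(n-1)$-connected Seifert surface of a knot in $S^{2n+1}$.*

In Theorem 3.3 one attaches $n$-handles to a $2n$-disc in $S^{2n+1}$, and prescribes the entries of the matrix by linking and twisting the handles. Kervaire supposes that $S_A$ is unimodular only to make the boundary a homotopy sphere. In general the boundary is obtained from $S^{2n-1}$ by surgery on $(n-1)$-spheres, so it is $(n-2)$-connected.

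**Proof of Proposition 3.1.** (1) Let $U\subset L\subset G'$ define the enlargement $A'$. Choose $V\subset G'$ so that $S_{A'}$ pairs $U$ and $V$ unimodularly. Then $S_{A'}$ is unimodular on $U\oplus V$. Let $G$ be the orthogonal complement of $U\oplus V$. We have $G'=(U\oplus V)\oplus G$ and $L=U\oplus G$, and we identify $A'|_G$ with $A$. Put
$$M=\{(u+g,g):u\in U,\ g\in G\}\subset G'\oplus G .$$
This is a metabolizer of $A'\oplus-A$.

Let $s_A$ and $s$ be the adjoints of $S_A$ and $S_{A'\oplus-A}$. The summand $U\oplus V$ contributes nothing to the kernel or the cokernel of $s$. The image of $M$ modulo $\operatorname{Ker}s$ is the sum of $U$ and the diagonal of $G/\operatorname{Ker}s_A$, so it is pure. The group $M\cap\operatorname{Ker}s$ is the diagonal of $\operatorname{Ker}s_A$. Finally,
$$s(M)^\wedge=s(U)\oplus\{(\phi,-\phi):\phi\in s_A(G)^\wedge\}.$$
Its image in $\operatorname{Coker}s$ is the graph of $-1$ on the torsion subgroup of $\operatorname{Coker}s_A$.

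(2) Realize the intermediate forms of the chain by Theorem 3.3, and apply Theorem 3.2 to each step. ∎

## 4. A necessary condition for the cobordism of simple knots

In this section we prove:

**Proposition 4.1.** *Let $K_0$ and $K_1$ be cobordant knots with $(n-1)$-connected Seifert surfaces $F_0$ and $F_1$. Then the Seifert forms $A_0$ and $A_1$ of these surfaces have a common enlargement.*

A compact oriented cobordism is called a *homology product* if the inclusions of both ends induce isomorphisms on integral homology. By Lefschetz duality it is enough to check one end.

We need two lemmas.

**Lemma 4.2.** *There are a homology product $X$ between two copies $\Sigma_0,\Sigma_1$ of $S^{2n+1}$, and a compact oriented hypersurface $W\subset X$, with the following properties.*

1. *$W$ meets $\Sigma_i$ transversely in $F_i$, and the positive normal of $W$ restricts to that of $F_i$.*
2. *The rest $C$ of $\partial W$ is diffeomorphic to $K_0\times[0,1]$.*
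3. *$W$ and $X-W$ are $(n-1)$-connected.*

**Lemma 4.3.** *Let $X$ and $W$ be as in Lemma 4.2. There is a closed hypersurface $\Sigma\subset X$, transverse to $W$, which cuts $X$ into homology products $X_0\supset\Sigma_0$ and $X_1\supset\Sigma_1$ such that $W_i=W\cap X_i$ is obtained from a collar of $F_i$ by attaching $n$-handles.*

We begin with the deduction.

**Claim.** *Lemmas 4.2 and 4.3 imply Proposition 4.1.*

*Proof.* Put $F=W\cap\Sigma$. Each $W_i$ is $(n-1)$-connected, and is obtained from a collar of $F$ by attaching $(n+1)$-handles. Hence $F$ is $(n-1)$-connected. Its boundary is diffeomorphic to $K_0$, so $G'=H_n(F)$ is free. Since $\Sigma$ is a homology sphere, $F$ has a Seifert form $A'$, and $S_{A'}$ is its intersection form up to sign. We show that $A'$ is an enlargement of $A_i$ for $i=0,1$.

Let $k$ be the number of $n$-handles of $W_i$. The map $G'\to H_n(W_i)$ is onto. Its kernel $U_i$ is spanned by the belt spheres of these handles. Since $H_{n-1}(F_i)=0$, there is an exact sequence
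$$0\to H_n(F_i)\to H_n(W_i)\to H_n(W_i,F_i)=\mathbb Z^k\to0 .$$
The composite $G'\to\mathbb Z^k$ is given by the intersection numbers with the belt spheres, and it is onto. So the belt spheres form a basis of $U_i$, and $G'\to U_i^*$ is onto. The orthogonal complement $L_i$ of $U_i$ is the preimage of $H_n(F_i)$. Thus $U_i\subset L_i$ and $L_i/U_i\cong H_n(F_i)$.

Let $a,b\in L_i$ have images $a_i,b_i\in H_n(F_i)$. Take chains $\xi,\zeta$ in $W_i$ with boundaries $a-a_i$ and $b-b_i$. Push $\xi$ off $W$ in the positive direction. It becomes disjoint from $\zeta$. In a homology product between homology spheres, the difference of the linking numbers at the two ends is, up to sign, the intersection number of such chains. Hence $A'(a,b)=A_i(a_i,b_i)$. This gives conditions (2) and (3) of Definition 1.3. ∎

It remains to prove the two lemmas.

**Proof of Lemma 4.2.** Start with $X=S^{2n+1}\times[0,1]$ and a cobordism $C$ from $K_0$ to $K_1$. By the usual obstruction argument for maps to $S^1$, the closed manifold $F_0\cup C\cup F_1$ bounds a connected oriented hypersurface $W$ satisfying (1) and (2). We change $X$ and $W$ by framed surgeries in the sense of [KM], away from $\partial X$ and $C$.

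*Step 1.* A stable framing of $X$ induces one of $W$. Make $W$ $(n-1)$-connected by framed surgeries on spheres of dimension at most $n-1$. Carry out each surgery on $X$ at the same time, using the normal direction of $W$ to complete the normal framing. The new $W$ is a two-sided hypersurface in the new $X$, and the new $X$ is stably framed.

*Step 2.* Let $Y$ be the closure of the complement of a regular neighborhood of $W$. It is connected, because $W$ is connected and $C\ne\emptyset$. Make $Y$ $(n-1)$-connected by framed surgeries on interior spheres of dimension at most $n-1$.

The trace of each surgery so far has a handle of index at most $n$ from one end, and of index at least $n+3$ from the other end. So we still have $H_{n+1}(X)=0$. By duality,
$$\operatorname{Tors}H_n(X)\cong\operatorname{Tors}H^{n+1}(X)\cong\operatorname{Tors}H_{n+1}(X,\partial X)=0 .$$

The neighborhood of $W$ meets $Y$ in a copy of the double $W\cup_CW$. This double is $(n-1)$-connected, because $C$ is $(n-2)$-connected. By the van Kampen theorem and the Mayer–Vietoris sequence, $X$ is $(n-1)$-connected and $H_n(Y)\oplus H_n(W)\to H_n(X)$ is onto. Since $W$ can be pushed into $Y$, the map $H_n(Y)\to H_n(X)$ is onto.

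*Step 3.* Represent a basis of $H_n(X)$ by disjoint framed $n$-spheres in $Y$, and do surgery on them. This kills $H_n(X)$. By duality, classes of $H_{n+2}(X)$ realize arbitrary intersection numbers with these spheres, so $H_{n+1}(X)$ remains zero. The manifold $Y$ remains $(n-1)$-connected.

Now $H_j(X,\Sigma_i)=0$ for $j\le n+1$ and $i=0,1$. By duality the same holds for all $j$. ∎

**Proof of Lemma 4.3.** The manifold $W$ is a cobordism from $F_0$ to $F_1$ which is a product over the boundary. All three are $(n-1)$-connected, and $\dim W=2n+1\ge7$. By Smale's theory [S], $W$ has a handle decomposition on $F_0$ with handles of index $n$ and $n+1$ only. Cut it at the middle level $F$. We obtain $W=W_0\cup_FW_1$, where $W_i$ is a collar of $F_i$ with $n$-handles attached.

Let $N$ be the union of a collar of $\Sigma_0$ and the $n$-handles of $W_0$, thickened in the normal direction of $W$. We arrange that $N\cap W=W_0$. The group $H_n(N)=H_n(N,\Sigma_0)$ is free on these handles. Put
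$$\Sigma'=\partial N-\Sigma_0,\qquad X'=\overline{X-N},\qquad Y'=X'-W_1,\qquad B=\Sigma'-F .$$

The space $N-W_0$ deformation retracts onto $B$. This has two consequences. First, $Y'\simeq X-W$, so $Y'$ is $(n-1)$-connected. Second, $B$ has the homotopy type of $\Sigma_0-F_0$ with two $n$-cells attached for each handle. The space $\Sigma_0-F_0$ is $(n-1)$-connected by general position and Alexander duality. So $B$ is $(n-1)$-connected.

**Claim.** *Every class of $H_n(N)$ is represented by an $n$-sphere in $B$ which is null-homotopic in $Y'$.*

*Proof.* We have $H_{n+1}(X',\Sigma')\cong H_{n+1}(X,N)\cong H_n(N)$. Lefschetz duality identifies the map $H_{n+1}(Y',B)\to H_{n+1}(X',\Sigma')$ with
$$H^{n+1}(X',\Sigma_1\cup W_1)\to H^{n+1}(X',\Sigma_1).$$
The next term in the exact sequence of the triple is
$$H^{n+1}(\Sigma_1\cup W_1,\Sigma_1)=H^{n+1}(W_1,F_1)=0 .$$
So the map is onto. Thus every class of $H_n(N)$ comes from the kernel of $H_n(B)\to H_n(Y')$. The Hurewicz theorem for $B$ and $Y'$ gives the claim. ∎

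Apply the claim to a basis of $H_n(N)$. We obtain maps $(D^{n+1},S^n)\to(Y',B)$, which we may take to miss $\Sigma_1$. In general position they are immersions, their boundaries are disjointly embedded, and they have finitely many transverse double points.

We remove the double points by piping to the boundary, as in [W1, Chapter 4]. Join a double point to $B$ by an arc in each sheet, and join the two endpoints by an arc in $B$. Since $Y'$ is simply connected and $n\ge3$, the three arcs bound an embedded triangle whose interior misses the discs. Pushing across the triangle removes the double point. It changes the boundary spheres only by a homotopy in $B$.

So the discs may be taken disjoint and embedded. Let $X_0$ be the union of $N$ and thin neighborhoods of the discs in $Y'$. These neighborhoods are $(n+1)$-handles attached along a basis of $H_n(N)$. Hence $H_*(X_0,\Sigma_0)=0$.

Put $\Sigma=\partial X_0-\Sigma_0$ and $X_1=\overline{X-X_0}$. Then $H_*(X_1,\Sigma)\cong H_*(X,X_0)=0$. The new handles miss $W$, so $W\cap X_i=W_i$. ∎

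**Note 4.4.** The hypothesis on $F_0$ and $F_1$ cannot be dropped. The standard $S^{n-1}\times S^n\subset S^{2n}\subset S^{2n+1}$ bounds both $D^n\times S^n$ and $S^{n-1}\times D^{n+1}$. Their Seifert forms have ranks $1$ and $0$, and an enlargement preserves the parity of the rank.

## 5. Proof of Theorems 1.5 and 1.6

In Theorem 1.5, (1)⇒(2) is Proposition 4.1, and (2)⇒(3) is Proposition 3.1(1). The implication (3)⇒(4) is trivial, and (4)⇒(1) is Proposition 3.1(2). The equivalence of (2) and (5) is Proposition 2.1.

The map of Theorem 1.6 is well defined and injective by Theorem 1.5. It is surjective by Proposition 2.2 and Theorem 3.3. ∎

## 6. Knots whose Alexander polynomial is not zero

In this section we prove Theorem 1.7. Put $\lambda_i=\lambda_{A_i}$. We need:

**Lemma 6.1.** *If the local linking forms of $A_0$ and $A_1$ are isometric, then there is a form $B$, with $S_B$ unimodular, such that $\lambda_0\oplus\lambda_B$ is stably congruent to $\lambda_1$.*

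**Lemma 6.2** ([L, Lemma 1]). *Suppose that the forms $N$ and $B\oplus N$ are metabolic, and that some linear combination of $N$ and $N^T$ has nonzero determinant. Then $B$ is metabolic.*

**Claim.** *Lemmas 6.1 and 6.2 imply Theorem 1.7.*

*Proof.* The local linking form is unchanged by congruence over $R$, and by adding a matrix which is invertible over $R$. So cobordant knots satisfy (2), by Theorem 1.5. They satisfy (1) by Theorem 1.5 and Lemma 2.3(2). Connected sum with a homotopy sphere adds an invertible matrix, so it also preserves the local linking form.

Suppose that (2) holds, and take $B$ from Lemma 6.1. By Theorem 3.3 it is the Seifert form of a simple knot $K_B$. Since $S_B$ is unimodular, $K_B$ is a homotopy sphere. By Theorem 1.5, $K_0\,\sharp\,K_B$ is cobordant to $K_1$. This proves the last assertion.

Suppose that (1) holds as well. Put $N=A_0\oplus-A_1$. By Proposition 2.1 and Lemma 2.3(2), $B\oplus N$ is metabolic. We have $\det\lambda_N\neq0$, so $B$ is metabolic by Lemma 6.2. A metabolizer of $B$ exhibits $A_0\oplus B$ as an enlargement of $A_0$. Hence $K_0$ is cobordant to $K_0\,\sharp\,K_B$, and so to $K_1$. ∎

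**Proof of Lemma 6.1.** Let $f:M_0^\#/M_0\to M_1^\#/M_1$ be an isometry. Put
$$E=\{(a,b)\in M_0^\#\oplus M_1^\#: f[a]=[b]\}.$$
It is an extension of $M_0^\#$ by $M_1$, so it is a free $R$-module. The restriction $\mu$ of $-\lambda_0\oplus\lambda_1$ to $E$ has values in $R$.

We check that $\mu$ is invertible. Suppose that a vector $(a,b)$ over $\mathbb Q(t)$ pairs into $R$ with all of $E$. Since $E\supset M_0\oplus M_1$, it lies in $M_0^\#\oplus M_1^\#$. Choose $b'$ with $(a,b')\in E$. Then $b-b'$ pairs into $R$ with all of $M_1^\#$, so $b-b'\in M_1$. Hence $(a,b)\in E$, as required.

Now consider $\lambda_0\oplus\mu$ on $M_0\oplus E$, and put
$$U=\{(c;c,0):c\in M_0\}.$$
The pairing of $(c;c,0)$ with $(c';a,b)$ is $\lambda_0(c,c'-a)$. So $U$ is isotropic. As $a$ ranges over $M_0^\#$, we obtain every functional on $U$. Hence Lemma 2.4(2) applies. We have
$$U^\perp=\{(c;c,b):c\in M_0,\ b\in M_1\},$$
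and the form induced on $U^\perp/U$ is $\lambda_1$. Thus $\lambda_0\oplus\mu$ is stably congruent to $\lambda_1$.

By Proposition 2.2, $\mu$ is stably congruent to some $\lambda_B$. Then $\lambda_B$ is invertible over $R$, so $S_B$ is unimodular. ∎

## 7. Algebraic cobordism is not transitive

In this section we prove Theorem 1.8. We have
$$\lambda_{B_j}=2\begin{pmatrix}0&(j+1)t-j\\ \varepsilon(j+1-jt)&0\end{pmatrix}=P_j^*(2\eta)P_j,\qquad
P_j=\begin{pmatrix}1&0\\0&j+1-jt^{-1}\end{pmatrix}.$$
The matrix $P_j$ is invertible over $R$. By Theorem 1.5, the simple knots with Seifert forms $B_i$ and $B_j$ are cobordant, and some form is algebraically cobordant to both $B_i$ and $B_j$. It remains to prove:

**Claim.** *If $B_i$ and $B_j$ are algebraically cobordant, then $i=j$.*

*Proof.* Let $M\subset G=\mathbb Z^2\oplus\mathbb Z^2$ be as in Definition 1.2. For every $j$,
$$S_{B_j}=2\begin{pmatrix}0&1\\ \varepsilon&0\end{pmatrix}.$$
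So $s=2\sigma$, where $\sigma:G\to G^*$ is an isomorphism which respects the two summands. Since $M$ is pure, $s(M)^\wedge=\sigma(M)$.

By condition (3) of Definition 1.2, the image of $M$ in $G/2G$ is the graph of an isomorphism $(\mathbb Z/2)^2\to(\mathbb Z/2)^2$. Hence the two projections $M\to\mathbb Z^2$ are given by matrices $Q_0,Q_1$ of odd determinant.

Since $M$ is a metabolizer, $Q_0^TB_iQ_0=Q_1^TB_jQ_1$. Therefore the polynomials $\det\lambda_{B_i}$ and $\det\lambda_{B_j}$ agree up to a nonzero rational factor. The only zero of $\det\lambda_{B_j}$ in the interval $[0,1)$ is $j/(j+1)$. Hence $i=j$. ∎

Theorem 1.8 concerns the given Seifert surfaces. We do not settle the following question.

**Problem.** Given cobordant simple knots, can one always choose $(n-1)$-connected Seifert surfaces for them whose Seifert forms are algebraically cobordant?
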